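\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\dist{\operatorname{dist}}
\def\div{\operatorname{div}}
\def\de{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\title[Fractional gradient functionals on partitions at arbitrary scalings]{Riesz fractional gradient functionals on partitions: $\Gamma$-limits for arbitrary densities and scalings}
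\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the $\Gamma$-limits, as $s\to1$, of one-homogeneous functionals of the Riesz $s$-fractional gradient of finitely valued functions. The densities may vary arbitrarily with $s$ and need be neither continuous in space nor convex. For continuous convex densities we give a necessary and sufficient condition for the limit to agree with that of the corresponding local functionals, and we compute the limit in periodic and finite-range random media in every scaling regime.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a nonlocal interfacial energy is which local model it approximates when the interactions concentrate. For the Gagliardo $s$-perimeter, suitably rescaled, the $\Gamma$-limit as $s\to1$ is the classical perimeter~\cite{ADM}. The same holds~\cite{CS23} for the distributional fractional perimeter of~\cite{CS19}, which is built on the Riesz fractional gradient~\cite{ShSp}. In a heterogeneous medium, however, the length scales of the medium compete with those of the interaction.

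Almi, Caponi, Friedrich, and Solombrino~\cite{ACFS} studied this competition for the energies
\begin{equation}\label{eq:intro}
\int_\Omega\psi_k\left(x,\frac{\mathrm dD^{s_k}u}{\mathrm d|D^{s_k}u|}\right)\de|D^{s_k}u|,\qquad u\colon\R^n\to T,
\end{equation}
where $T\subset\R$ is finite, $s_k\to1$, and the densities $\psi_k$ are continuous, and convex and one-homogeneous in the second variable. Their main result~\cite[Theorem~3.1]{ACFS} says that~\eqref{eq:intro} has the same $\Gamma$-limit as the local partition energies of Ambrosio and Braides~\cite{AB} with densities $\psi_k$. It has two hypotheses. The densities must be uniformly approximable by finite sums of products, and they must not oscillate too fast in relation to $1-s_k$. For $\psi_k(x,\xi)=\psi(x/\eps_k,\xi)$ the second hypothesis reads $(1-s_k)\log\eps_k\to0$. Without these hypotheses, \cite{ACFS} provides compactness and a lower bound.

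More is now known for energies given by double integrals. Alicandro, Fusco, and Leone~\cite{AFL} proved $\Gamma$-compactness and integral representation for pair interactions on partitions. For quadratic Gagliardo seminorms with periodic coefficients, Braides, Mannella, and Schiavoni Piazza~\cite{BMS}, building on~\cite{BBD}, found a convex combination of a homogenized and an averaged energy at the critical logarithmic scaling. See also~\cite{BMPS}, and~\cite{BK} for one-dimensional phase transitions. These results do not cover~\eqref{eq:intro}. A double integral is a sum of nonnegative contributions from different length scales. In $D^su$ the scales are added as vectors before the density is applied, so they may cancel.

In this paper we treat~\eqref{eq:intro} with neither of the two hypotheses of~\cite{ACFS}. Theorem~\ref{thm:main} shows that, for every sequence of densities and every sequence $s_k\to1$, a subsequence $\Gamma$-converges to a local surface energy. Its density is given by a cell formula over real-valued functions and does not depend on $T$. Continuity in $x$ is not needed, and convexity is replaced by a Lipschitz condition. For the densities of~\cite{ACFS}, Theorem~\ref{thm:criterion} shows that the fractional and local limits agree \emph{if and only if} the local limit is unchanged when $\psi_k$ is mollified at some scale $r_k\to0$ with $(1-s_k)\log r_k\to0$. Finally, Theorem~\ref{thm:hom} gives the limit density
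\[
\theta\,\psi_{\rm hom}+(1-\theta)\,\overline\psi,\qquad\theta=\lim_{k\to\infty}\eps_k^{1-s_k}\in[0,1],
\]
in periodic media and in random media with finite range of dependence. Here $\overline\psi$ is the mean of $\psi$. This is the counterpart for~\eqref{eq:intro} of the formula of~\cite{BMS}. It implies that the scaling condition of~\cite{ACFS} is necessary for every nonconstant periodic weight. The formula fails for general ergodic media, see Example~\ref{ex:ergodic}.

The proof starts by writing $D^su$ as a superposition of the gradients of the mollifications $\rho_\ell*u$, $\ell>0$. If $u$ takes finitely many values, the gradient at scale $\ell$ is concentrated on a set of measure about $\ell^s$, on which much larger scales contribute little. Hence distant scales do not cancel. Nearby scales do not cancel either, except rarely, because each cancellation lowers the almost monotone quantity $\|\nabla\rho_\ell*u\|_{L^1}$. We can therefore replace~\eqref{eq:intro} by an average over $\ell$ of local energies (Proposition~\ref{prop:decoupling}). As stressed in~\cite{ACFS}, the fractional variation has no coarea formula. The averaged energy does satisfy one, up to a vanishing error (Proposition~\ref{prop:coarea}), and this removes the constraint $u\in T$. We do not treat~\eqref{eq:intro} on real-valued functions, for which the concentration argument does not apply.

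Section~\ref{sec:pre} fixes the notation and Section~\ref{sec:main} states the results. The two estimates just described are proved in Section~\ref{sec:scales}, and Theorem~\ref{thm:main} in Section~\ref{sec:Gamma}. Sections~\ref{sec:local} and~\ref{sec:hom} concern the comparison with the local limit and homogenization. Two auxiliary lemmas are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $|A|$ for the Lebesgue measure of $A\subseteq\R^n$, $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, and $\omega_n\coloneqq\mathcal H^{n-1}(\mathbb S^{n-1})$. For $\nu\in\mathbb S^{n-1}$ we fix an open unit cube $Q^\nu=Q^{-\nu}$ centered at $0$ with two faces orthogonal to $\nu$, and we set $Q^\nu_r(x)\coloneqq x+rQ^\nu$. If $\psi(x,\cdot)$ is positively one-homogeneous and $\mu$ is a vector measure, we abbreviate
\[
\int_A\psi(x,\mu)\coloneqq\int_A\psi\left(x,\frac{\mathrm d\mu}{\mathrm d|\mu|}(x)\right)\de|\mu|(x).
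\]
Throughout, $\Omega\subset\R^n$ is a nonempty bounded open set with Lipschitz boundary, and $T=\{c_1<\dots<c_M\}$ with $M\ge2$. For $BV$ functions we follow~\cite{AFP}. In particular, if $u\in BV(\Omega;T)$, then $Du$ has density $(u^+-u^-)\nu_u$ with respect to $\mathcal H^{n-1}$ on the jump set $S_u$. Functions on $\Omega$ are extended by zero unless stated otherwise.

We always assume $s,s_k\in[\frac12,1)$ and write
\[
\alpha\coloneqq1-s,\qquad\alpha_k\coloneqq1-s_k.
\]
Constants $C$ may change from line to line, but never depend on $s$ or $k$.

\subsection{The fractional variation}
The Riesz potential $\mathcal I^\alpha$ is the convolution with $\gamma_\alpha^{-1}|x|^{\alpha-n}$, where $\gamma_\alpha=2^\alpha\pi^{n/2}\Gamma(\frac\alpha2)/\Gamma(\frac{n-\alpha}2)$. Note that $\alpha\gamma_\alpha\to\omega_n$ as $\alpha\to0$. On $C^1_c$ functions one has $\nabla^s=\nabla\mathcal I^\alpha$ and $\div^s=\div\mathcal I^\alpha$, see~\cite{CS19,ShSp}. A function $v\in L^\infty(\R^n)$ has finite $s$-variation in an open set $U$ if there is a finite vector measure $D^sv$ on $U$ such that
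\[
\int_U\Psi\cdot\mathrm dD^sv=-\int_{\R^n}v\div^s\Psi\de x\quad\text{for all }\Psi\in C^1_c(U;\R^n).
\]
We denote by $BV^s(\Omega;T)$ the set of measurable $v\colon\R^n\to T$ with finite $s$-variation in $\Omega$. Adding a constant to $v$ does not change $D^sv$.

\begin{lemma}\label{lem:cutoff}
Let $A\subset\subset\Omega$ be open, $d>0$, and let $\phi\in C_c^\infty(\Omega;[0,1])$ equal $1$ on $A+B_d$. There is $C$ such that every $v\in BV^s(\Omega;T)$ satisfies
\[
|D^s(\phi v)|(\R^n)\le|D^sv|(\Omega)+C,\qquad|D^s(\phi v)-D^sv|(A)\le C\alpha.
\]
\end{lemma}

\begin{proof}
The first inequality is~\cite[Lemma~4.1]{ACFS} with $p=\infty$. Let $\Psi\in C^1_c(A;\R^n)$ with $|\Psi|\le1$. For $y\notin A+B_d$ we have $|\div^s\Psi(y)|\le C\alpha\int_A|x-y|^{-n-s}\de x$. Hence $\|(1-\phi)v\div^s\Psi\|_1\le C\alpha$, which gives the second inequality.
\end{proof}

\subsection{Decomposition into scales}
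A \emph{kernel of radius $r$} is a nonnegative $\eta\in C_c^\infty(B_r)$ with unit integral. We fix a radial kernel $\rho$ of radius $1$ and set $\rho_\ell\coloneqq\ell^{-n}\rho(\cdot/\ell)$. For $f\in L^1_{\rm loc}(\R^n)$ let
\begin{gather*}
f^\ell\coloneqq\rho_\ell*f,\qquad p_f(\ell)\coloneqq\|\nabla f^\ell\|_1,\\
\Delta_f(r)\coloneqq\sup_{|h|\le r}\|f(\cdot+h)-f\|_1,\qquad[f]_s\coloneqq\sup_{r>0}r^{-s}\Delta_f(r).
\end{gather*}
If $\eta$ is a kernel of radius $r$, then
\begin{equation}\label{eq:elementary}
\|\eta*f-f\|_1\le\Delta_f(r),\qquad p_f(\ell)\le\frac{C\Delta_f(\ell)}\ell,\qquad\|\nabla f^\ell\|_\infty\le\frac{C\|f\|_\infty}\ell.
\end{equation}
The scales $\ell\in(0,\infty)$ are weighted by the measure $\mathrm dm_s\coloneqq\alpha\ell^{\alpha-1}\mathrm d\ell$, for which
\begin{equation}\label{eq:m}
m_s((0,L))=L^\alpha,\qquad\int_L^\infty\frac{\mathrm dm_s}\ell=\frac\alpha sL^{-s},\qquad\int_0^1F(\ell)\de m_s=\int_0^1F(\tau^{1/\alpha})\de\tau.
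\end{equation}
A change of variables gives
\[
\frac{|x|^{\alpha-n}}{\gamma_\alpha}=\kappa_s\int_0^\infty\rho_\ell(x)\de m_s(\ell),\qquad\kappa_s\coloneqq\frac{\omega_n}{\alpha\gamma_\alpha\int|z|^{-\alpha}\rho(z)\de z},
\]
and $\kappa_s\to1$ as $s\to1$. Let $f$ be bounded with compact support. By Fubini's theorem,
\begin{align}
\rho_r*D^sf&=\nabla^sf^r=\kappa_s\int_0^\infty\rho_r*\nabla f^\ell\de m_s(\ell)&&\text{if }|D^sf|(\R^n)<\infty,\label{eq:dec1}\\
D^sf&=\left(\kappa_s\int_0^\infty\nabla f^\ell\de m_s(\ell)\right)\mathrm dx&&\text{if }f\in BV(\R^n).\label{eq:dec2}
\end{align}
The integral in~\eqref{eq:dec2} converges in $L^1(\R^n)$, since $p_f(\ell)\le\min\{|Df|(\R^n),C\|f\|_1/\ell\}$.

The next lemma is proved in Appendix~\ref{app}. Its first part is a version of the translation estimate of~\cite{CS19} that is uniform as $s\to1$.

\begin{lemma}\label{lem:translation}
There is $C=C(n)$ with the following properties.
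\begin{itemize}
\item[(1)] If $f$ is bounded with compact support, then $[f]_s\le C|D^sf|(\R^n)$.
\item[(2)] If $f\in L^1(\R^n)$ and $r>0$, then $\Delta_f(r)\le Cr^s\int_0^rp_f\de m_s$. In particular,
\[
[f]_s\le C\int_0^1p_f\de m_s+2\|f\|_1.
\]
\end{itemize}
\end{lemma}

\section{Main results}\label{sec:main}

Fix $0<\lambda\le\Lambda$. Let $\cG_{\rm Lip}(\lambda,\Lambda)$ be the class of Borel functions $\psi\colon\R^n\times\R^n\to[0,\infty)$ which are positively one-homogeneous in the second variable and satisfy
\[
\psi(x,\xi)\ge\lambda|\xi|,\qquad|\psi(x,\xi)-\psi(x,\xi')|\le\Lambda|\xi-\xi'|\quad\text{for all }x,\xi,\xi'\in\R^n.
\]
The class $\cG(\lambda,\Lambda)$ of~\cite{ACFS} consists of the continuous $\psi$ which are convex and positively one-homogeneous in $\xi$, with $\lambda|\xi|\le\psi(x,\xi)\le\Lambda|\xi|$. By subadditivity it is contained in $\cG_{\rm Lip}(\lambda,\Lambda)$.

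Given $(\psi_k)_k\subset\cG_{\rm Lip}(\lambda,\Lambda)$ and $s_k\to1$, we define, as in~\cite{ACFS},
\[
\cF_k(u)\coloneqq\inf\left\{\int_\Omega\psi_k(x,D^{s_k}v):v\in BV^{s_k}(\Omega;T),\ v=u\text{ a.e.\ in }\Omega\right\},\qquad u\in L^1(\Omega),
\]
with $\inf\emptyset=\infty$. To describe the limit we introduce the \emph{scale-averaged functionals}
\begin{equation}\label{eq:Sk}
\cS_k(f,A)\coloneqq\int_0^1\int_A\psi_k(x,\nabla f^\ell(x))\de x\de m_{s_k}(\ell)
\end{equation}
for $f\in L^1_{\rm loc}(\R^n)$ and $A\subseteq\R^n$ open. Let $u^{x,\nu}$ be the characteristic function of $\{y:(y-x)\cdot\nu>0\}$. For $0<r<\frac12$ we set
\[
\mathfrak m_k(x,\nu,r)\coloneqq\inf\left\{\cS_k(f,Q_r^\nu(x)):f\in L^1_{\rm loc}(\R^n),\ f=u^{x,\nu}\text{ a.e.\ outside }Q^\nu_{r-r^2}(x)\right\}
\]
and
\[
\psi'(x,\nu)\coloneqq\limsup_{r\to0^+}\liminf_{k\to\infty}\frac{\mathfrak m_k(x,\nu,r)}{r^{n-1}},\qquad\psi''(x,\nu)\coloneqq\limsup_{r\to0^+}\limsup_{k\to\infty}\frac{\mathfrak m_k(x,\nu,r)}{r^{n-1}}.
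\]
Both functions are extended to $\R^n\times\R^n$ by positive one-homogeneity. The problem defining $\mathfrak m_k$ does not involve $T$, and it is convex whenever $\psi_k(x,\cdot)$ is convex.

\begin{theorem}\label{thm:main}
Let $(\psi_k)_k\subset\cG_{\rm Lip}(\lambda,\Lambda)$ and $s_k\to1$ be arbitrary.
\begin{itemize}
\item[(1)] {\bf Compactness.} If $\sup_k\cF_k(u_k)<\infty$, then $(u_k)_k$ is relatively compact in $L^1(\Omega)$ and its limit points belong to $BV(\Omega;T)$.
\item[(2)] {\bf $\Gamma$-convergence.} There is a subsequence, independent of $\Omega$ and $T$, along which $\psi'=\psi''\eqqcolon\psi_0$ and $(\cF_k)_k$ $\Gamma$-converges in $L^1(\Omega)$ to
\[
\cF_0(u)\coloneqq
\begin{cases}
\displaystyle\int_{S_u\cap\Omega}\psi_0\big(x,(u^+-u^-)\nu_u\big)\de\mathcal H^{n-1}&\text{if }u\in BV(\Omega;T),\\
\infty&\text{otherwise}.
\end{cases}
\]
Moreover, $\lambda|\xi|\le\psi_0(x,\xi)\le\Lambda|\xi|$.
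\end{itemize}
\end{theorem}

Part (1) already follows from~\cite{ACFS} and is included for completeness. We next compare $\cF_0$ with the local limit. For $\psi\in\cG(\lambda,\Lambda)$ let $\cE[\psi](u)\coloneqq\int_\Omega\psi(x,Du)$ if $u\in BV(\Omega;T)$, and $\cE[\psi](u)\coloneqq\infty$ elsewhere in $L^1(\Omega)$. The mollified density $\psi^r(\cdot,\xi)\coloneqq\rho_r*\psi(\cdot,\xi)$ belongs to $\cG(\lambda,\Lambda)$ as well.

\begin{theorem}\label{thm:criterion}
Let $(\psi_k)_k\subset\cG(\lambda,\Lambda)$ and $s_k\to1$. Assume that $\cE[\psi_k]$ $\Gamma$-converges in $L^1(\Omega)$ to $\cE_0$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\cF_k$ $\Gamma$-converges to $\cE_0$;
\item[(ii)] there are $r_k\to0^+$ with $(1-s_k)\log r_k\to0$ such that $\cE[\psi_k^{r_k}]$ $\Gamma$-converges to $\cE_0$.
\end{itemize}
\end{theorem}

\begin{remark}[The hypotheses of~\cite{ACFS}]\label{rem:old}
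The uniform approximation condition and the compatibility condition of~\cite{ACFS} together imply the following. For every $\eta>0$ there are $r_k(\eta)\in(0,1]$ with $\alpha_k\log r_k(\eta)\to0$ such that
\[
|\psi_k(x,\xi)-\psi_k(y,\xi)|\le\eta|\xi|\quad\text{whenever }|x-y|\le r_k(\eta).
\]
Let $\eta_k\to0$ slowly and $r_k\coloneqq\min\{r_k(\eta_k),\alpha_k\}$. Then $\alpha_k\log r_k\to0$ and $|\psi_k^{r_k}-\psi_k|\le\eta_k|\xi|$, so (ii) holds. Thus the agreement of the two limits proved in~\cite[Theorem~3.1]{ACFS} is a special case of Theorem~\ref{thm:criterion}. Example~\ref{ex:ergodic} shows that (ii) is strictly weaker than these hypotheses.
\end{remark}

We turn to homogenization. Let $\psi$ be a random element of $\cG(\lambda,\Lambda)$. We call it \emph{stationary} if its law is invariant under translations of $x$ by $\Z^n$. It has \emph{finite range of dependence} if, for some $R_0$, its restrictions to any two sets at distance larger than $R_0$ are independent. Every deterministic $\Z^n$-periodic density has both properties. We set
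\begin{align*}
\overline\psi(\xi)&\coloneqq\mathbb E\int_{(0,1)^n}\psi(y,\xi)\de y,\\
\psi_{\rm hom}(\xi)&\coloneqq\inf_{t\in\N}\ \mathbb E\inf_{\varphi\in C_c^\infty((0,t)^n)}\frac1{t^n}\int_{(0,t)^n}\psi(y,\xi+\nabla\varphi)\de y.
\end{align*}
By subadditivity the infimum over $t$ is also the limit as $t\to\infty$. Both functions belong to $\cG(\lambda,\Lambda)$.

\begin{theorem}\label{thm:hom}
Let $\psi$ be stationary with finite range of dependence. Almost surely the following holds. If $\psi_k(x,\xi)=\psi(x/\eps_k,\xi)$, where $\eps_k\to0$, $s_k\to1$, and $\eps_k^{1-s_k}\to\theta\in[0,1]$, then $\cF_k$ $\Gamma$-converges in $L^1(\Omega)$ to the functional equal to
\[
\theta\int_\Omega\psi_{\rm hom}(Du)+(1-\theta)\int_\Omega\overline\psi(Du)
\]
on $BV(\Omega;T)$ and to $\infty$ elsewhere.
\end{theorem}

\begin{corollary}\label{cor:sharp}
Let $a\colon\R^n\to[\lambda,\Lambda]$ be continuous, $\Z^n$-periodic, and not constant. Let $\psi_k(x,\xi)=a(x/\eps_k)|\xi|$ with $\eps_k\to0$, and let $s_k\to1$. Then $\cF_k$ and $\cE[\psi_k]$ $\Gamma$-converge to the same functional if and only if $(1-s_k)\log\eps_k\to0$.
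\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:criterion} and~\ref{thm:hom} and Remark~\ref{rem:old} with auxiliary exponents for which $\theta=1$. They show that every $\Gamma$-limit point of $\cE[\psi_k]$, and hence its $\Gamma$-limit, is $\int_\Omega\psi_{\rm hom}(Du)$. The condition is therefore sufficient.

Since $a$ is not constant, there are $\nu\in\mathbb S^{n-1}$, $t\in\N$, and $\varphi\in C_c^\infty((0,t)^n)$ with $\int a\,\partial_\nu\varphi\de y<0$. As $|\nu+h\nabla\varphi|=1+h\partial_\nu\varphi+O(h^2)$, we get $\psi_{\rm hom}(\nu)<\overline\psi(\nu)$. Along a subsequence with $\theta<1$, the two limits thus differ on a planar interface with normal $\nu$.
\end{proof}

\begin{example}[Ergodicity is not enough]\label{ex:ergodic}
Let $n=1$, let $U$ be a Haar distributed $2$-adic integer, and let $U_j$ be its residue modulo $2^j$. Set
\[
W\coloneqq\bigcup_{j\ge4}\big(U_j+2^j\Z+[0,2^j/j^2]\big),\qquad\psi(y,\xi)\coloneqq\big(1+\min\{1,\dist(y,W)\}\big)|\xi|.
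\]
This density is stationary and ergodic, because $U\mapsto U+1$ is ergodic. For each $y$, the probability that $\dist(y,W)<1$ is at most $\sum_{j\ge4}(j^{-2}+3\cdot2^{-j})<1$. Hence $\overline\psi(\pm1)>1$.

Let $\theta\in(0,1)$, $t_k\coloneqq|\log\eps_k|$, and $r_k\coloneqq(2t_k)^{-3}$. Since $\alpha_kt_k$ is bounded, $\alpha_k\log r_k\to0$. For large $k$ choose $j$ with $1/t_k\le2^j\eps_k<2/t_k$, so that $4\le j\le2t_k$. Then $\eps_kW$ contains intervals of length $2r_k$ whose midpoints are $2/t_k$-dense in $\R$. At these midpoints $\psi_k=\psi_k^{r_k}=|\xi|$. Moving the jumps to such points, we see that $\cE[\psi_k]$ and $\cE[\psi_k^{r_k}]$ both $\Gamma$-converge to $|Du|(\Omega)$. By Theorem~\ref{thm:criterion}, so does $\cF_k$. The formula of Theorem~\ref{thm:hom} would give a strictly larger density.
\end{example}

\section{Estimates across scales}\label{sec:scales}

In this section $\psi\in\cG_{\rm Lip}(\lambda,\Lambda)$ and $s$ are fixed. We write $m=m_s$, and $\cS$ for the functional~\eqref{eq:Sk} associated with $\psi$ and $s$. For a vector field $g$ we set $E_A(g)\coloneqq\int_A\psi(x,g)\de x$. This functional is positively one-homogeneous and $\Lambda$-Lipschitz on $L^1(A;\R^n)$. All constants depend on $\psi$ only through $\Lambda$.

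\subsection{Nearby scales}
For a kernel $\eta$ and a finite vector measure $\mu=\nu|\mu|$ of mass $\|\mu\|\coloneqq|\mu|(\R^n)$, let
\[
J_A(\eta,\mu)\coloneqq\int_A\int_{\R^n}\eta(x-y)\,\psi(x,\nu(y))\de|\mu|(y)\de x.
\]
This expression is linear in $\eta$. The next lemma compares it with $E_A(\eta*\mu)$, by the computation that underlies Reshetnyak's continuity theorem.

\begin{lemma}\label{lem:align}
Let $\eta$ be a kernel of radius $b$ and let $A\subseteq\R^n$ be open. Then
\begin{equation}\label{eq:align}
|J_A(\eta,\mu)-E_A(\eta*\mu)|\le3\Lambda\|\mu\|^{1/2}\big(\|\mu\|-\|\eta*\mu\|_1\big)^{1/2}.
\end{equation}
Moreover, for $f\in L^1(\R^n)$, $0<a\le b$, and $c>0$,
\begin{equation}\label{eq:defect}
\|\eta*\nabla f^a-\nabla(\eta*f)\|_1\le\|\nabla\eta\|_1\Delta_f(a),\qquad\|\eta*\nabla f^a\|_1\ge p_f(c)-\frac{C\Delta_f(b)}c.
\end{equation}
\end{lemma}

\begin{proof}
Set $w\coloneqq\eta*|\mu|$ and $q\coloneqq w-|\eta*\mu|\in[0,w]$. Fix $x$ and a unit vector $e$ with $\eta*\mu(x)=|\eta*\mu(x)|e$. Then
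\[
\int\eta(x-y)|\nu(y)-e|^2\de|\mu|(y)=2q(x).
\]
By the Cauchy--Schwarz inequality, the inner integral in $J_A$ differs from $\psi(x,e)w(x)$ by at most $\Lambda\sqrt{2q(x)w(x)}$. The latter quantity differs from $\psi(x,\eta*\mu(x))$ by at most $\Lambda q(x)\le\Lambda\sqrt{q(x)w(x)}$. We integrate in $x$ and apply the Cauchy--Schwarz inequality again to get~\eqref{eq:align}.

The first inequality in~\eqref{eq:defect} follows from~\eqref{eq:elementary}. For the second, note that $\|\eta*f^a-f\|_1\le2\Delta_f(b)$. Thus
\[
\|\eta*\nabla f^a\|_1\ge\|\nabla\rho_c*(\eta*f^a)\|_1\ge p_f(c)-2\|\nabla\rho_c\|_1\Delta_f(b).\qedhere
\]
\end{proof}

\subsection{Distant scales}
Let $A$ be a bounded open set, $d\in(0,1]$, and $K>0$. We consider compactly supported functions $f$ such that
\begin{equation}\label{eq:hyp}
\|f\|_\infty+[f]_s\le K,\qquad f\in T\text{ a.e.\ in }A+B_d.
\end{equation}
In this subsection the constants may depend on $A,d,K,T$, but not on $f$.

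\begin{lemma}\label{lem:concentration}
Assume~\eqref{eq:hyp} and let $\beta\coloneqq1/(8n)$. For every $L>0$ there is a Borel set $Z_L\subseteq A$ with $|Z_L|\le CL^s$, and $Z_L=A$ if $L\ge1$, such that
\begin{equation}\label{eq:concentration}
\|\rho_r*\nabla f^\ell\|_{L^1(A\setminus Z_L)}\le C\ell^{-\alpha}(\ell/L)^\beta\quad\text{for }0<\ell\le L\text{ and }0\le r\le\ell.
\end{equation}
Here convolution with $\rho_0$ is the identity.
\end{lemma}

\begin{proof}
If $L\ge d/(2+2\sqrt n)$ we take $Z_L=A$. Otherwise let $0<h\le L$, and consider the closed cubes of the grid $h\Z^n$ that meet $A+B_{2L}$. Their union $V$ lies in $A+B_d$. On each such cube $Q$ choose $t_Q\in T$ minimizing $\int_Q|f-t_Q|\de x$, and let $\tilde f$ be the resulting step function. Since $f(y)\in T$ for a.e.\ $y\in Q$,
\begin{equation}\label{eq:step}
\|f-\tilde f\|_{L^1(V)}\le\sum_Qh^{-n}\int_Q\int_Q|f(x)-f(y)|\de x\de y\le2^n\Delta_f(\sqrt nh)\le Ch^s.
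\end{equation}
If two of these cubes $Q$ and $Q'=Q+he_j$ carry different values, then
\[
h^n\min_i(c_i-c_{i-1})\le\|f-\tilde f\|_{L^1(Q\cup Q')}+\|f(\cdot+he_j)-f\|_{L^1(Q)}.
\]
Summing over such pairs shows that $\tilde f$ jumps across at most $Ch^{s-n}$ interior faces.

For $i\ge0$ we apply this construction with $h=h_i\coloneqq2^{-i/(4n)}R_i$, where $R_i\coloneqq2^{-i}L$. Let $W_i$ be the set of points of $A$ within distance $2R_i$ of a jump face. Then
\[
|W_i|\le Ch_i^{s-n}R_i^n\le C2^{i/4}R_i^s\le C2^{-i/4}L^s.
\]
Hence $Z_L\coloneqq\bigcup_iW_i$ has measure at most $CL^s$.

Let $R_{i+1}<\ell\le R_i$ and $r\le\ell$. The function $\rho_r*\nabla\rho_\ell$ is supported in $B_{2R_i}$, has zero integral, and has $L^1$ norm at most $C/\ell$. For $x\in A\setminus W_i$ the step function $\tilde f$ is constant on $B_{2R_i}(x)$. By~\eqref{eq:step} we conclude that
\[
\|\rho_r*\nabla f^\ell\|_{L^1(A\setminus W_i)}\le\frac C\ell\|f-\tilde f\|_{L^1(V)}\le\frac{Ch_i^s}\ell\le C\ell^{-\alpha}2^{-i\beta}.\qedhere
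\]
\end{proof}

We now show that, apart from the very smallest ones, the scales contribute to the energy additively. Set
\[
\delta\coloneqq\alpha^{1/6},\qquad\ell_s\coloneqq\delta^{1/\alpha},\qquad G_f\coloneqq\int_{\ell_s}^\infty\nabla f^\ell\de m(\ell),
\]
so that $m((0,\ell_s))=\alpha^{1/6}$.

\begin{proposition}[Decoupling of scales]\label{prop:decoupling}
Assume~\eqref{eq:hyp} and let $s$ be close enough to $1$. Then
\begin{equation}\label{eq:decoupling}
\left|E_A(G_f)-\int_{\ell_s}^1E_A(\nabla f^\ell)\de m(\ell)\right|\le C\alpha^{1/6}.
\end{equation}
If in addition $|D^sf|(\R^n)<\infty$, then
\begin{equation}\label{eq:fine}
\kappa_sE_A(G_f)\le\int_A\psi(x,D^sf)+C\alpha.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z$ be a Borel set with $Z_L\subseteq Z\subseteq A$ and $|Z|\le CL^s$. By~\eqref{eq:concentration}, \eqref{eq:elementary}, and~\eqref{eq:m},
\begin{equation}\label{eq:split}
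\int_0^L\|\nabla f^\ell\|_{L^1(A\setminus Z)}\de m\le C\alpha,\qquad\int_L^\infty\|\nabla f^\ell\|_{L^1(Z)}\de m\le C\alpha.
\end{equation}

{\bf Step 1: separation into blocks.} Let $N\coloneqq\lceil\alpha^{-2/3}\rceil$ and
\[
\tau_j\coloneqq\delta+\frac{j(1-\delta)}N,\qquad L_j\coloneqq\tau_j^{1/\alpha},\qquad j=-1,\dots,N+1.
\]
Thus $L_0=\ell_s$ and $L_N=1$. For small $\alpha$ we have $\delta/2\le\tau_j\le2$ and $\tau_{j-1}/\tau_j\le1-1/(4N)$. Consequently,
\begin{equation}\label{eq:gap}
L_{j-1}/L_j\le e^{-1/(4N\alpha)}\le\alpha.
\end{equation}
For $j=0,\dots,N$ let $Z^j\coloneqq Z_{L_0}\cup\dots\cup Z_{L_j}$. By~\eqref{eq:gap} we have $|Z^j|\le CL_j^s$, so~\eqref{eq:split} holds for $L=L_j$ and $Z=Z^j$. For $j=1,\dots,N$ set
\[
Y_j\coloneqq Z^j\setminus Z^{j-1},\qquad G_j\coloneqq\int_{L_{j-1}}^{L_j}\nabla f^\ell\de m.
\]
The sets $Z^0,Y_1,\dots,Y_N$ partition $A$. Using~\eqref{eq:split} at $L_{j-1}$ and at $L_j$, we get
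\[
\|G_f\|_{L^1(Z^0)}\le C\alpha,\qquad\|G_f-G_j\|_{L^1(Y_j)}+\|G_j\|_{L^1(A\setminus Y_j)}\le C\alpha.
\]
It follows that
\begin{equation}\label{eq:blocks}
\Big|E_A(G_f)-\sum_{j=1}^NE_A(G_j)\Big|\le CN\alpha\le C\alpha^{1/3}.
\end{equation}

{\bf Step 2: additivity within blocks.} Set $p_j\coloneqq p_f(L_j)$. By~\eqref{eq:elementary}, \eqref{eq:hyp}, and~\eqref{eq:gap},
\[
p_j\le C/\delta,\qquad\Delta_f(L_{j-1})/L_j\le C\alpha/\delta.
\]
Fix $j\in\{1,\dots,N\}$. Let $\eta$ be either one of the kernels $\rho_\ell$ with $L_{j-1}<\ell<L_j$, or their mean $\eta_j$ with respect to $m$. Then $\eta$ has radius $L_j$ and $\|\nabla\eta\|_1\le C/L_{j-1}$. We apply Lemma~\ref{lem:align} with $a=L_{j-2}$, $b=L_j$, $c=L_{j+1}$, and $\mu=Df^a$. This gives
\[
0\le\|\mu\|-\|\eta*\mu\|_1\le q_j\coloneqq p_{j-2}-p_{j+1}+C\alpha/\delta
\]
and
\[
|J_A(\eta,\mu)-E_A(\nabla(\eta*f))|\le e_j\coloneqq C(q_j/\delta)^{1/2}+C\alpha/\delta.
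\]
Now $G_j=\frac{1-\delta}N\nabla(\eta_j*f)$, and $J_A(\eta_j,\mu)$ is the mean of the numbers $J_A(\rho_\ell,\mu)$. Therefore
\[
\Big|E_A(G_j)-\int_{L_{j-1}}^{L_j}E_A(\nabla f^\ell)\de m\Big|\le\frac{2e_j}N.
\]
The sum of the $q_j$ telescopes:
\[
\frac1N\sum_{j=1}^Nq_j\le\frac{p_{-1}+p_0+p_1}N+\frac{C\alpha}\delta\le\frac{C\alpha^{2/3}}\delta.
\]
By concavity of the square root, $\frac1N\sum_je_j\le C\alpha^{1/3}/\delta=C\alpha^{1/6}$. Together with~\eqref{eq:blocks}, this proves~\eqref{eq:decoupling}.

{\bf Step 3: the smallest scales.} Let $0<r<\ell_s$. By~\eqref{eq:dec1} and the identity $\rho_r*\nabla f^\ell=\rho_\ell*\nabla f^r$,
\[
\kappa_s^{-1}\rho_r*D^sf-\rho_r*G_f=\int_0^r\rho_\ell*\nabla f^r\de m(\ell)+\int_r^{\ell_s}\rho_r*\nabla f^\ell\de m(\ell).
\]
By~\eqref{eq:concentration}, the norm of the right-hand side in $L^1(A\setminus Z^0)$ is at most $C(r/\ell_s)^\beta+C\alpha$. As $r\to0$, the left-hand side converges a.e.\ to $\kappa_s^{-1}g-G_f$, where $g$ is the density of the absolutely continuous part of $D^sf$. Fatou's lemma gives $\|g-\kappa_sG_f\|_{L^1(A\setminus Z^0)}\le C\alpha$. Since $\|G_f\|_{L^1(Z^0)}\le C\alpha$ and $\psi\ge0$, we obtain~\eqref{eq:fine}.
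\end{proof}

\subsection{An asymptotic coarea formula}
Exact coarea formulas are a standard way of passing between functions and sets in $\Gamma$-limits, see for instance~\cite{CGL}. The following approximate one is sufficient here.

\begin{proposition}\label{prop:coarea}
For every $f\in BV(\R^n)$,
\[
\left|\cS(f,\R^n)-\int_\R\cS(\one_{\{f>t\}},\R^n)\de t\right|\le C\sqrt{\alpha|\log\alpha|}\;|Df|(\R^n).
\]
\end{proposition}

\begin{proof}
We omit the subscript $\R^n$ from $E$ and $J$, and set $P\coloneqq|Df|(\R^n)$. Then $\Delta_f(r)\le Pr$ and $p_f\le P$. Fix $\ell\in(0,1)$ and let
\[
a\coloneqq\alpha\ell,\qquad\mu\coloneqq Df^a,\qquad\mu_t\coloneqq D\one_{\{f^a>t\}}.
\]
The classical coarea formula for the smooth function $f^a$ gives
\begin{equation}\label{eq:classical}
\mu=\int_\R\mu_t\de t,\qquad\|\mu\|=\int_\R\|\mu_t\|\de t,\qquad J(\rho_\ell,\mu)=\int_\R J(\rho_\ell,\mu_t)\de t.
\end{equation}
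By~\eqref{eq:classical} and~\eqref{eq:defect} with $b=\ell$ and $c=\ell/\alpha$,
\[
\int_\R\big(\|\mu_t\|-\|\rho_\ell*\mu_t\|_1\big)\de t\le\|\mu\|-\|\rho_\ell*\mu\|_1\le q(\ell)\coloneqq p_f(\alpha\ell)-p_f(\ell/\alpha)+C\alpha P.
\]
We apply~\eqref{eq:align} to $\mu$ and to almost every $\mu_t$. With~\eqref{eq:classical} and the Cauchy--Schwarz inequality in $t$, this yields
\[
\Big|E(\rho_\ell*\mu)-\int_\R E(\rho_\ell*\mu_t)\de t\Big|\le6\Lambda\sqrt{Pq(\ell)}.
\]
Moreover, $\int_\R\|\one_{\{f^a>t\}}-\one_{\{f>t\}}\|_1\de t=\|f^a-f\|_1\le\alpha\ell P$. Hence replacing $f^a$ by $f$ in both terms on the left costs at most $C\alpha P$.

It remains to integrate in $\ell$. By scaling,
\begin{align*}
\int_0^1\big(p_f(\alpha\ell)-p_f(\ell/\alpha)\big)\de m&=\alpha^{-\alpha}\int_0^\alpha p_f\de m-\alpha^\alpha\int_0^{1/\alpha}p_f\de m\\
&\le(\alpha^{-\alpha}-\alpha^\alpha)\,\alpha^\alpha P\le2\alpha|\log\alpha|P.
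\end{align*}
Since $m((0,1))=1$, Jensen's inequality concludes the proof.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{sec:Gamma}

In this section we prove Theorem~\ref{thm:main}. From now on we assume, after a translation of $T$, that $c_1=0$. We write $\ell_k(\tau)\coloneqq\tau^{1/\alpha_k}$, which tends to $0$ for every $\tau\in(0,1)$.

\subsection{The scale-averaged functionals}
We treat $\cS_k$ by the localization method~\cite{DM}. We first record that, for $f\in BV(\R^n)$ and $A$ open,
\begin{equation}\label{eq:constant}
\limsup_{k\to\infty}\cS_k(f,A)\le\lim_{k\to\infty}\Lambda\int_0^1|Df|(A+B_{\ell_k(\tau)})\de\tau=\Lambda|Df|(\overline A).
\end{equation}

\begin{lemma}\label{lem:glue}
Let $A'\subset\subset A$ and $B$ be open, and let $f_k\to f$ and $g_k\to f$ in $L^1(\R^n)$. Then there are $h_k\to f$ in $L^1(\R^n)$ with $h_k=g_k$ outside $A$ and
\[
\limsup_{k\to\infty}\cS_k(h_k,A'\cup B)\le\limsup_{k\to\infty}\cS_k(f_k,A)+\limsup_{k\to\infty}\cS_k(g_k,B).
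\]
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(A;[0,1])$ equal $1$ on $A'$, and let $h\coloneqq\phi f_k+(1-\phi)g_k$. Then
\[
\big(\nabla h^\ell-\phi\nabla f_k^\ell-(1-\phi)\nabla g_k^\ell\big)(x)=\int\nabla\rho_\ell(x-y)(\phi(y)-\phi(x))(f_k-g_k)(y)\de y.
\]
The $L^1$ norm of this function is at most $C\|\nabla\phi\|_\infty\|f_k-g_k\|_1$, uniformly in $\ell$. The set $\{0<\phi<1\}\cap(A'\cup B)$ is contained in $A\cap B$. There we use
\[
\psi_k(x,\phi\xi+(1-\phi)\xi')\le\frac\Lambda\lambda\big(\psi_k(x,\xi)+\psi_k(x,\xi')\big).
\]
Take $N$ cut-off functions for which the sets $\{0<\phi<1\}$ are pairwise disjoint. For one of them,
\[
\cS_k(h,A'\cup B)\le\Big(1+\frac\Lambda{\lambda N}\Big)\big(\cS_k(f_k,A)+\cS_k(g_k,B)\big)+C_N\|f_k-g_k\|_1.
\]
It suffices to let $N=N_k\to\infty$ slowly.
\end{proof}

We shall use the following consequence of the representation theorem of Bouchitt\'e, Fonseca, and Mascarenhas~\cite[Theorem~3.7]{BFM}. Let $B$ be a ball, and let $F(f,A)$ be defined for $f\in BV(B)$ and $A\subseteq B$ open. Assume that $F(f,\cdot)$ is the restriction of a Radon measure, that $F(\cdot,A)$ is $L^1(A)$-lower semicontinuous, and that $\lambda|Df|(A)\le F(f,A)\le\Lambda|Df|(A)$. Then every $u\in BV(B)$ with finitely many values satisfies
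\[
F(u,A)=\int_{S_u\cap A}g(x,u^+,u^-,\nu_u)\de\mathcal H^{n-1},
\]
where
\begin{equation}\label{eq:BFM}
g(x,a,b,\nu)=\limsup_{r\to0^+}r^{1-n}\inf\big\{F(f,Q_r^\nu(x)):f=b+(a-b)u^{x,\nu}\text{ on }\partial Q_r^\nu(x)\big\}.
\end{equation}
The infimum is over $BV$ functions, and the boundary condition refers to inner traces.

\begin{proposition}\label{prop:S0}
Along a subsequence, there is a functional $\cS_0(f,A)$, defined for $f\in L^1(\R^n)$ and $A\subseteq\R^n$ open, with the following properties.
\begin{itemize}
\item[(S1)] $\cS_0(f,\cdot)$ is the restriction of a Borel measure, $\cS_0(\cdot,A)$ is lower semicontinuous and depends only on the values in $A$, and $\lambda|Df|(A)\le\cS_0(f,A)\le\Lambda|Df|(A)$.
\item[(S2)] If $f_k\to f$ in $L^1(\R^n)$, then $\cS_0(f,A)\le\liminf_k\cS_k(f_k,A)$.
\item[(S3)] If $f\in BV(\R^n)$ has compact support, there are $f_k\to f$ in $L^1(\R^n)$, supported in a fixed ball, with $\cS_k(f_k,\R^n)\to\cS_0(f,\R^n)$.
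\item[(S4)] We have $\psi'=\psi''=\psi_0$ with $\lambda|\xi|\le\psi_0(x,\xi)\le\Lambda|\xi|$. Moreover, $\cS_0(u,\Omega)=\cF_0(u)$ for all $\Omega$, $T$, and $u\in BV(\Omega;T)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1: localization.} Let $\cS'(\cdot,A)$ and $\cS''(\cdot,A)$ be the lower and upper $\Gamma$-limits of $\cS_k(\cdot,A)$ in $L^1(\R^n)$. By~\cite[Theorem~16.9]{DM}, along a subsequence,
\[
\cS_0(f,A)\coloneqq\sup_{A'\subset\subset A}\cS'(f,A')=\sup_{A'\subset\subset A}\cS''(f,A')
\]
for all $f$ and $A$. This functional satisfies (S2), and it is lower semicontinuous and positively one-homogeneous in $f$. As a set function it is increasing, inner regular, and superadditive, and it is subadditive by Lemma~\ref{lem:glue}. It is therefore a measure by the De Giorgi--Letta criterion~\cite[Theorem~14.23]{DM}.

The upper bound in (S1) follows from~\eqref{eq:constant}. The lower bound follows from Fatou's lemma in $\tau$, because $f_k\to f$ implies $f_k^{\ell_k(\tau)}\to f$. Next, let $g\in L^1(\R^n)$ be constant on $A$, and let $A'+B_d\subseteq A$. Then $\nabla g^\ell=0$ on $A'$ for $\ell<d$. Adding $g$ to any function thus changes $\cS_k(\cdot,A')$ by at most
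\[
C\|g\|_1\int_d^\infty\ell^{-1}\de m_{s_k},
\]
which tends to $0$. Hence $\cS_0(f+g,A)=\cS_0(f,A)$, and in particular (S1) holds.

For (S3), let $f$ be compactly supported in $B_R$. We apply Lemma~\ref{lem:glue} with $A'=B_{R+1}$, $A=B_{R+2}$, and $B=\R^n\setminus\overline{B_R}$ to an optimal sequence for $\cS''(f,A)$ and to $g_k=f$. The claim follows from~\eqref{eq:constant} and (S2).

{\bf Step 2: the cell formula.} By Step~1, the representation~\eqref{eq:BFM} applies to $\cS_0$ on every ball. Fix $x$ and $\nu$, and write $Q_r\coloneqq Q_r^\nu(x)$. Let $\mathfrak m_0(r)$ be the infimum in~\eqref{eq:BFM} for $F=\cS_0$, $a=1$, and $b=0$. Every competitor satisfies $Df(Q_r)=r^{n-1}\nu$, so $\lambda\le r^{1-n}\mathfrak m_0(r)\le\Lambda$. Since $\cS_0$ is positively one-homogeneous and invariant under addition of constants, (S4) follows once we prove, with $r'\coloneqq r-2r^2$, that
\begin{equation}\label{eq:minima}
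\mathfrak m_0(r)\le\liminf_{k\to\infty}\mathfrak m_k(x,\nu,r)\le\limsup_{k\to\infty}\mathfrak m_k(x,\nu,r)\le\mathfrak m_0(r')+2\Lambda\big(r^{n-1}-(r')^{n-1}\big).
\end{equation}
The value of $\cS_k(f,Q_r)$ depends only on $f$ in $Q_r+B_1$. In the definition of $\mathfrak m_k$ we may thus replace $u^{x,\nu}$ by its product $w\in BV(\R^n)$ with the characteristic function of a large ball.

Let $f_k$ be almost optimal for $\mathfrak m_k(x,\nu,r)$, and let $z_k\coloneqq f_k-w$. For $\ell<r^2/2$ the function $z_k^\ell$ is supported in $Q_r$. Hence $\int_0^{r^2/2}p_{z_k}\de m_{s_k}\le C$, and Lemma~\ref{lem:translation}(2) gives $\Delta_{z_k}(h)\le Ch^{1/2}$ for $h\le r^2/2$. As the $z_k$ are supported in a fixed cube, iterating a translation shows that they are bounded in $L^1$. They are relatively compact by the Fr\'echet--Kolmogorov theorem. By (S1) and (S2), each limit point of $(f_k)_k$ is a competitor for $\mathfrak m_0(r)$, and the first inequality in~\eqref{eq:minima} follows.

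Conversely, extend a competitor $f$ for $\mathfrak m_0(r')$ by $w$ outside $Q_{r'}$. Then $|Df|(\overline{Q_r}\setminus Q_{r'})=r^{n-1}-(r')^{n-1}$. We apply Lemma~\ref{lem:glue} with $A'=Q_{r-3r^2/2}$, $A=Q_{r-r^2}$, and $B=Q_r\setminus\overline{Q_{r'}}$ to an optimal sequence for $\cS''(f,A)$ and to $g_k=f$. The resulting functions are competitors for $\mathfrak m_k(x,\nu,r)$. By~\eqref{eq:constant} and (S1),
\[
\limsup_{k\to\infty}\mathfrak m_k(x,\nu,r)\le\cS_0(f,Q_r)+\Lambda|Df|(\overline B)\le\cS_0(f,Q_{r'})+2\Lambda\big(r^{n-1}-(r')^{n-1}\big).
\]
This completes the proof of~\eqref{eq:minima}.
\end{proof}

We fix this subsequence. The next lemma takes care of the scales below $\ell_s$, which are omitted in~\eqref{eq:decoupling}. It also provides the gradient bound needed to apply Proposition~\ref{prop:coarea}.

\begin{lemma}\label{lem:regularize}
Let $A,U\subseteq\R^n$ be open with $A+B_d\subseteq U$ for some $d>0$. Let $f_k\in L^1(\R^n)$, and assume that $[f_k]_{s_k}$ and
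\[
I_k\coloneqq\int_{\ell_{s_k}}^1\int_U\psi_k(x,\nabla f_k^\ell)\de x\de m_{s_k}(\ell)
\]
are bounded. Then there are $r_k\to0$ such that $v_k\coloneqq f_k^{r_k}$ satisfies
\[
\|v_k-f_k\|_1\to0,\qquad\alpha_k^{1/6}\|\nabla v_k\|_{L^1(U)}\to0,\qquad\cS_k(v_k,A)\le I_k+o(1).
\]
\end{lemma}

\begin{proof}
Since $\int_{\alpha_k^{1/6}}^{1/2}\tau^{-1}\de\tau\to\infty$ and $I_k$ is bounded, there are $\tau_k\in(\alpha_k^{1/6},\frac12)$ such that $r_k\coloneqq\ell_k(\tau_k)$ satisfies
\[
\tau_k\|\nabla f_k^{r_k}\|_{L^1(U)}\to0.
\]
Clearly $r_k\to0$ and $\|v_k-f_k\|_1\le Cr_k^{s_k}$. The first two claims follow.

For large $k$, the scales $\ell<r_k$ contribute at most $\Lambda\tau_k\|\nabla v_k\|_{L^1(U)}=o(1)$ to $\cS_k(v_k,A)$. For $\ell>r_k$ we have $\|\nabla v_k^\ell-\nabla f_k^\ell\|_1\le Cr_k^{s_k}/\ell$. By~\eqref{eq:m}, these scales contribute at most $I_k+C\alpha_k$.
\end{proof}

\subsection{Compactness and \texorpdfstring{$\Gamma$}{Gamma}-liminf inequality}

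\begin{proposition}\label{prop:liminf}
Let $u_k\in BV^{s_k}(\Omega;T)$ satisfy $\sup_k|D^{s_k}u_k|(\Omega)<\infty$. Then $(u_k)_k$ is relatively compact in $L^1(\Omega)$. If $u_k\to u$ in $L^1(\Omega)$, then $u\in BV(\Omega;T)$ and
\[
\cS_0(u,\Omega)\le\liminf_{k\to\infty}\int_\Omega\psi_k(x,D^{s_k}u_k).
\]
\end{proposition}

\begin{proof}
Let $A\subset\subset U\subset\subset\Omega$ be open, let $\phi\in C_c^\infty(\Omega;[0,1])$ equal $1$ near $\overline U$, and set $f_k\coloneqq\phi u_k$. By Lemmas~\ref{lem:cutoff} and~\ref{lem:translation}(1), $[f_k]_{s_k}$ is bounded. Hence $(u_k)_k$ is relatively compact in $L^1(U)$. Since $U$ is arbitrary and $T$ is bounded, it is relatively compact in $L^1(\Omega)$.

The functions $f_k$ satisfy~\eqref{eq:hyp} on $U$ with uniform constants. Proposition~\ref{prop:decoupling} and Lemma~\ref{lem:cutoff} give
\[
\int_{\ell_{s_k}}^1\int_U\psi_k(x,\nabla f_k^\ell)\de x\de m_{s_k}\le\int_\Omega\psi_k(x,D^{s_k}u_k)+o(1).
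\]
If $u_k\to u$, the functions $v_k$ given by Lemma~\ref{lem:regularize} converge to $\phi u$ in $L^1(\R^n)$. By (S1) and (S2),
\[
\cS_0(u,A)=\cS_0(\phi u,A)\le\liminf_{k\to\infty}\cS_k(v_k,A)\le\liminf_{k\to\infty}\int_\Omega\psi_k(x,D^{s_k}u_k).
\]
We let $A$ increase to $\Omega$. The lower bound in (S1) then shows that $u\in BV(\Omega;T)$.
\end{proof}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-limsup inequality}
The recovery sequence is made of level sets of a real-valued one. The selection of levels adapts~\cite[Proposition~5.6]{ACFS}, where it is used for the lower bound.

\begin{proposition}\label{prop:limsup}
Let $u\in BV(\Omega;T)$. There are compactly supported $u_k\in BV(\R^n;T)$ such that $u_k\to u$ in $L^1(\Omega)$, $[u_k]_{s_k}$ is bounded, and
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}\int_\Omega\psi_k(x,D^{s_k}u_k)\le\limsup_{k\to\infty}\cS_k(u_k,\Omega)\le\cS_0(u,\Omega).
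\end{equation}
\end{proposition}

\begin{proof}
By~\cite[Lemma~3.3]{AB} we can extend $u$ to a function in $BV(\R^n;T)$ with $|Du|(\partial\Omega)=0$. We set it equal to $c_1=0$ outside a large ball. Let $f_k\to u$ be given by (S3). By Lemma~\ref{lem:translation}(2), $[f_k]_{s_k}$ is bounded for large $k$. Lemma~\ref{lem:regularize} with $A=U=\R^n$ yields smooth functions $v_k$, supported in a fixed ball, such that
\[
\zeta_k\coloneqq\alpha_k^{1/6}\|\nabla v_k\|_1+\|v_k-u\|_1+\tfrac1k\to0,\qquad\cS_k(v_k,\R^n)\le\cS_0(u,\R^n)+o(1).
\]
Write $\chi_{k,t}\coloneqq\one_{\{v_k>t\}}$ and define
\[
\Phi_k(t)\coloneqq\cS_k(\chi_{k,t},\R^n)+\zeta_k^{-1/2}\Big(\alpha_k^{1/6}|D\chi_{k,t}|(\R^n)+\|\chi_{k,t}-\one_{\{u>t\}}\|_1\Big).
\]
By Proposition~\ref{prop:coarea} and the classical coarea formula, $\int_\R\Phi_k\de t\le\cS_0(u,\R^n)+o(1)$. For $i=2,\dots,M$ choose $t_i=t_i(k)\in(c_{i-1},c_i)$ at which $\Phi_k$ does not exceed its mean over this interval, and set
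\[
u_k\coloneqq\sum_{i=2}^M(c_i-c_{i-1})\chi_{k,t_i}.
\]
The function $u_k$ is $T$-valued and supported in a fixed ball, and $\one_{\{u_k>t\}}=\chi_{k,t_i}$ for $t\in(c_{i-1},c_i)$. By the choice of the levels,
\begin{equation}\label{eq:small}
\alpha_k^{1/6}|Du_k|(\R^n)+\|u_k-u\|_1\le C\zeta_k^{1/2}\to0.
\end{equation}
A second application of Proposition~\ref{prop:coarea}, now to $u_k$, gives
\[
\cS_k(u_k,\R^n)\le\sum_{i=2}^M(c_i-c_{i-1})\Phi_k(t_i)+o(1)\le\cS_0(u,\R^n)+o(1).
\]
In particular, $[u_k]_{s_k}$ is bounded by Lemma~\ref{lem:translation}(2). We subtract (S2) on $\R^n\setminus\overline\Omega$ and use $|Du|(\partial\Omega)=0$. This proves the second inequality in~\eqref{eq:limsup}.

Finally, \eqref{eq:dec2} shows that $u_k\in BV^{s_k}(\Omega;T)$, and that the density of $D^{s_k}u_k$ differs from $\kappa_{s_k}G_{u_k}$ by at most $\kappa_{s_k}\alpha_k^{1/6}|Du_k|(\R^n)$ in $L^1(\R^n)$. This error vanishes by~\eqref{eq:small}. The first inequality in~\eqref{eq:limsup} now follows from~\eqref{eq:decoupling} with $A=\Omega$.
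\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Properties (S1)--(S4) persist along further subsequences. Proposition~\ref{prop:liminf}, applied to almost optimal extensions in the definition of $\cF_k$, gives (1) and the $\Gamma$-liminf inequality. Proposition~\ref{prop:limsup} gives the $\Gamma$-limsup inequality. The limit is identified by (S4).
\end{proof}

\section{Comparison with the local limit}\label{sec:local}

For $(\varphi_k)_k\subset\cG(\lambda,\Lambda)$ and $u\in BV(\Omega;T)$ we set
\[
\underline\cE[\varphi_k](u)\coloneqq\sup_{A\subset\subset\Omega}\inf\left\{\liminf_{k\to\infty}\int_A\varphi_k(x,\nabla v_k)\de x:v_k\in C^\infty(\R^n),\ v_k\to u\text{ in }L^1(\Omega)\right\}.
\]
The following bound refines the $\Gamma$-liminf inequality of~\cite{ACFS}. Once the scales are decoupled, it is obtained by separating short and long ranges, as is done in~\cite{BMS} for double integrals.

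\begin{lemma}\label{lem:lower}
Let $(\psi_k)_k\subset\cG(\lambda,\Lambda)$, $\sigma\in(0,1)$, and $r_k\coloneqq\ell_k(\sigma)$. Along the subsequence of Proposition~\ref{prop:S0},
\[
\cF_0(u)\ge\sigma\,\underline\cE[\psi_k](u)+(1-\sigma)\,\underline\cE[\psi_k^{r_k}](u)\quad\text{for all }u\in BV(\Omega;T).
\]
\end{lemma}

\begin{proof}
Let $u_k$ be as in Proposition~\ref{prop:limsup}, and let $v_{k,\tau}\coloneqq u_k^{\ell_k(\tau)}$. For $\tau\in(0,1)$ we have $v_{k,\tau}\to u$ in $L^1(\Omega)$. By~\eqref{eq:m} and Fatou's lemma,
\[
\cF_0(u)\ge\int_0^1\liminf_{k\to\infty}\int_\Omega\psi_k(x,\nabla v_{k,\tau})\de x\de\tau.
\]
The integrand is always at least $\underline\cE[\psi_k](u)$. If $\tau>\sigma$ and $|h|\le r_k$, then
\[
\|\nabla v_{k,\tau}(\cdot+h)-\nabla v_{k,\tau}\|_1\le\frac{Cr_k^{s_k}}{\ell_k(\tau)}=\frac C\sigma\Big(\frac\sigma\tau\Big)^{1/\alpha_k}\to0.
\]
Hence, for $A\subset\subset\Omega$,
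\[
\int_A\psi_k^{r_k}(x,\nabla v_{k,\tau})\de x=\int\rho_{r_k}(h)\int_A\psi_k(x+h,\nabla v_{k,\tau}(x))\de x\de h\le\int_\Omega\psi_k(x,\nabla v_{k,\tau})\de x+o(1).
\]
So the integrand is at least $\underline\cE[\psi_k^{r_k}](u)$ for $\tau>\sigma$.
\end{proof}

We need two facts about local functionals. By~\cite[Theorem~5.1]{ACFS}, every sequence $(\varphi_k)_k\subset\cG(\lambda,\Lambda)$ has a subsequence along which the local partition energies $\Gamma$-converge, on every bounded Lipschitz set, to a surface integral whose density does not depend on the set. By~\cite[Proposition~5.6]{ACFS}, the corresponding liminf inequality also holds for real-valued $BV$ sequences with limit in $BV(\cdot\,;T)$. Exhausting $\Omega$ by Lipschitz sets, we get along such a subsequence
\begin{equation}\label{eq:localfact}
\underline\cE[\varphi_k]\ge\Gamma\text{-}\lim_{k\to\infty}\cE[\varphi_k]\quad\text{on }BV(\Omega;T).
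\end{equation}
Also, if $\psi\in\cG(\lambda,\Lambda)$, $u\in BV(\Omega;T)$, and $A+B_r\subseteq\Omega$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\int_A\psi(x,\nabla u^r)\de x\le\cE[\psi^r](u).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(ii)$\Rightarrow$(i). By the Urysohn property it suffices to prove $\cF_0=\cE_0$ along any subsequence for which Proposition~\ref{prop:S0} holds and~\eqref{eq:localfact} holds for $(\psi_k)_k$. Lemma~\ref{lem:lower} with $\sigma\to1$ gives $\cF_0\ge\cE_0$.

Let $u\in BV(\Omega;T)$, let $u_k\to u$ be a recovery sequence for $\cE[\psi_k^{r_k}]$, and set $v_k\coloneqq u_k^{r_k}$. Then $v_k\to u$ in $L^1(\R^n)$. Since $|Du_k|(\R^n)$ is bounded,
\[
\int_0^1\|\nabla v_k^\ell-\nabla v_k\|_1\de m_{s_k}\le C\int_0^1\min\Big\{1,\frac\ell{r_k}\Big\}\de m_{s_k}\le C\big(\alpha_k+1-r_k^{\alpha_k}\big)\to0.
\]
For $A\subset\subset\Omega$ we deduce from (S2) and~\eqref{eq:jensen} that
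\[
\cS_0(u,A)\le\liminf_{k\to\infty}\int_A\psi_k(x,\nabla v_k)\de x\le\lim_{k\to\infty}\cE[\psi_k^{r_k}](u_k)=\cE_0(u).
\]
Hence $\cF_0(u)\le\cE_0(u)$.

(i)$\Rightarrow$(ii). Fix $\sigma\in(0,1)$ and write $\varphi_k\coloneqq\psi_k^{\ell_k(\sigma)}$. Take any subsequence for which Proposition~\ref{prop:S0} holds and~\eqref{eq:localfact} holds for both $(\psi_k)_k$ and $(\varphi_k)_k$. Let $\cE_\sigma$ be the $\Gamma$-limit of $\cE[\varphi_k]$. On $BV(\Omega;T)$, Lemma~\ref{lem:lower} gives
\[
\cE_0=\cF_0\ge\sigma\cE_0+(1-\sigma)\cE_\sigma,
\]
while~\eqref{eq:jensen} gives $\cE_\sigma\ge\underline\cE[\psi_k]\ge\cE_0$. Thus $\cE_\sigma=\cE_0$. By the Urysohn property, the whole sequence $\cE[\psi_k^{\ell_k(\sigma)}]$ $\Gamma$-converges to $\cE_0$.

All these functionals are lower semicontinuous on $L^1(\Omega)$, by Reshetnyak's theorem. They are bounded below by the coercive lower semicontinuous functional with density $\lambda|\xi|$. On such a class $\Gamma$-convergence is metrizable~\cite[Theorem~10.22]{DM}. A diagonal argument gives $\sigma_k\to1$ such that $r_k\coloneqq\ell_k(\sigma_k)\to0$ and $\cE[\psi_k^{r_k}]$ $\Gamma$-converges to $\cE_0$. Finally, $\alpha_k\log r_k=\log\sigma_k\to0$.
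\end{proof}

\section{Homogenization}\label{sec:hom}

A stationary density with finite range of dependence is ergodic. The stochastic homogenization theorem for integrands with linear growth~\cite{AML} (see also~\cite[Theorem~3.1]{RZ}) therefore applies. It states that almost surely, on every bounded Lipschitz set $A$, the functionals $\int_A\psi(x/\eps,\nabla v)\de x$ on $W^{1,1}(A)$ $\Gamma$-converge in $L^1(A)$, as $\eps\to0$, to $\int_A\psi_{\rm hom}(Dv)$. We use only its liminf inequality. We also need the following law of large numbers, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:mean}
Let $t\in\N$, and let $Y$ be a bounded, jointly measurable real random field on $\R^n$ with finite range of dependence, whose law is invariant under $t\Z^n$. Let $\overline Y\coloneqq t^{-n}\,\mathbb E\int_{(0,t)^n}Y\de y$. Almost surely,
\[
\lim_{R\to\infty}\sup_{|y|\le R^\gamma}|\rho_R*Y(y)-\overline Y|=0\quad\text{for every }\gamma\ge1.
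\]
In particular, $Y(\cdot/\eps)\to\overline Y$ weakly* in $L^\infty(\R^n)$ as $\eps\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
{\bf Step 1: smooth correctors.} Let $\xi\in\mathbb Q^n$ and let $\eta>0$ be rational. By the definition of $\psi_{\rm hom}$, separability, and dominated convergence, there are $t\in\N$ and finitely many $\varphi_1,\dots,\varphi_J\in C_c^\infty((0,t)^n)$ such that
\[
\mathbb E\min_{j\le J}\frac1{t^n}\int_{(0,t)^n}\psi(y,\xi+\nabla\varphi_j)\de y\le\psi_{\rm hom}(\xi)+\eta.
\]
On each cell $tz+(0,t)^n$, $z\in\Z^n$, let $\chi$ be the translate of the first $\varphi_j$ that is optimal for this cell. Then $\chi$ is smooth, and $\chi$, $\nabla\chi$, and $\nabla^2\chi$ are bounded. Lemma~\ref{lem:mean} applies to $Y=\psi(\cdot,\xi+\nabla\chi)$, for which $\overline Y\le\psi_{\rm hom}(\xi)+\eta$, and also to $Y=\psi(\cdot,\xi)$.

We fix a realization for which the local homogenization theorem holds and the conclusion of Lemma~\ref{lem:mean} holds for all these countably many fields. By the Lipschitz bound in $\xi$, that conclusion then holds for $\psi(\cdot,\xi)$ uniformly in $\xi\in\mathbb S^{n-1}$. Let $\eps_k$ and $s_k$ be as in the statement, and set $\psi_\theta\coloneqq\theta\psi_{\rm hom}+(1-\theta)\overline\psi$. It suffices to show that $\cS_0(u,\Omega)=\int_\Omega\psi_\theta(Du)$ for $u\in BV(\Omega;T)$, along any subsequence as in Proposition~\ref{prop:S0}.

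{\bf Step 2: lower bound.} We have $\underline\cE[\psi_k](u)\ge\int_\Omega\psi_{\rm hom}(Du)$. If $\theta=1$, the lower bound follows from Lemma~\ref{lem:lower} with $\sigma\to1$. Otherwise let $\theta<\sigma<1$, $r_k\coloneqq\ell_k(\sigma)$, and $R_k\coloneqq r_k/\eps_k$. The ratio
\[
\frac{\log r_k}{\log\eps_k}=\frac{\log\sigma}{\log\eps_k^{\alpha_k}}
\]
has a limit in $[0,1)$. Hence $R_k\ge\eps_k^{-c}$ for some $c\in(0,1)$ and all large $k$, and eventually $\eps_k^{-1}\Omega$ lies in the ball of radius $R_k^{2/c}$. Since
\[
\psi_k^{r_k}(x,\xi)=\big(\rho_{R_k}*\psi(\cdot,\xi)\big)(x/\eps_k),
\]
Step~1 shows that $\psi_k^{r_k}\to\overline\psi$ uniformly on $\Omega\times\mathbb S^{n-1}$. By convexity of $\overline\psi$ we get $\underline\cE[\psi_k^{r_k}](u)\ge\int_\Omega\overline\psi(Du)$. We apply Lemma~\ref{lem:lower} and let $\sigma\to\theta$.

{\bf Step 3: upper bound.} Let $f\in C_c^\infty(\R^n)$, let $A$ be bounded and open, and let $\eta>0$ be rational. Choose finitely many disjoint open cubes $Q_i\subseteq A$ and vectors $\xi_i\in\mathbb Q^n$ such that $|A\setminus\bigcup_iQ_i|\le\eta$ and $|\nabla f-\xi_i|\le\eta$ on $Q_i$. Let $\chi_i$ be the corrector of Step~1 for $\xi_i$ and $\eta$. Choose $\phi_i\in C_c^\infty(Q_i;[0,1])$ with $\sum_i\|\nabla\chi_i\|_\infty\|1-\phi_i\|_{L^1(Q_i)}\le\eta$, and set
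\[
f_k\coloneqq f+\eps_k\sum_i\phi_i\,\chi_i(\cdot/\eps_k).
\]
The weak* convergence in Lemma~\ref{lem:mean} gives
\begin{gather*}
\limsup_{k\to\infty}\int_A\psi_k(x,\nabla f_k)\de x\le\int_A\psi_{\rm hom}(\nabla f)\de x+C_0\eta,\\
\lim_{k\to\infty}\int_A\psi_k(x,\nabla f)\de x=\int_A\overline\psi(\nabla f)\de x,
\end{gather*}
where $C_0$ depends only on $\Lambda$, $f$, and $A$. Moreover, $\|\nabla f_k\|_\infty\le C$ and
\[
\|\nabla f_k^\ell-\nabla f_k\|_\infty\le C\ell/\eps_k,\qquad\|\nabla f_k^\ell-\nabla f\|_\infty\le C(\eps_k/\ell+\ell).
\]
For $\ell=\ell_k(\tau)$, the first bound tends to $0$ if $\tau<\theta$, and the second does if $\theta<\tau<1$. We use (S2), \eqref{eq:m}, and the reverse Fatou lemma, and then let $\eta\to0$. This gives
\[
\cS_0(f,A)\le\int_A\psi_\theta(\nabla f)\de x.
\]
Finally, let $u\in BV(\Omega;T)$ and $A\subset\subset\Omega$. By lower semicontinuity and~\eqref{eq:jensen},
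\[
\cS_0(u,A)\le\liminf_{r\to0^+}\int_A\psi_\theta(\nabla u^r)\de x\le\int_\Omega\psi_\theta(Du).
\]
We conclude by letting $A$ increase to $\Omega$.
\end{proof}

\appendix

\section{Auxiliary results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:translation}]
(1) By~\eqref{eq:dec1} we have $\|\nabla^sf^r\|_1\le|D^sf|(\R^n)$, so we may assume that $f\in C_c^\infty(\R^n)$. The function $w\coloneqq\mathcal I^\alpha f$ is smooth and bounded, and $\nabla w=\nabla^sf$. Inverting the Riesz potential by the fractional Laplacian (see~\cite{DPV}), we get
\[
f(x)=d_\alpha\int_{\R^n}\frac{w(x)-w(x+z)}{|z|^{n+\alpha}}\de z,\qquad d_\alpha=\frac{\alpha2^{\alpha-1}\Gamma(\frac{n+\alpha}2)}{\pi^{n/2}\Gamma(1-\frac\alpha2)}\le C\alpha.
\]
The second difference of $w$ with increments $h$ and $z$ has $L^1$ norm at most $2\min\{|h|,|z|\}\|\nabla w\|_1$. Therefore
\[
\|f(\cdot+h)-f\|_1\le2d_\alpha\omega_n\Big(\frac1s+\frac1\alpha\Big)|h|^s\|\nabla^sf\|_1\le C|h|^s\|\nabla^sf\|_1.
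\]

(2) Comparing both $f^\ell$ and $f^{\ell/2}$ with $\rho_\ell*\rho_{\ell/2}*f$, we find
\[
\|f^\ell-f^{\ell/2}\|_1\le\frac\ell2p_f(\ell)+\ell\,p_f(\ell/2).
\]
Summing over dyadic scales gives $\|f-f^\ell\|_1\le3\ell\sum_{i\ge0}2^{-i}p_f(2^{-i}\ell)$. Hence, for $\ell\le r$,
\[
\Delta_f(r)\le2\|f-f^\ell\|_1+r\,p_f(\ell)\le7r\sum_{i\ge0}2^{-i}p_f(2^{-i}\ell).
\]
We integrate over $\ell\in(0,r)$ with respect to $m_s$. By scaling,
\[
r^\alpha\Delta_f(r)\le7r\sum_{i\ge0}2^{-is}\int_0^rp_f\de m_s.
\]
This is the first claim. For the second one, use $\Delta_f(r)\le2\|f\|_1$ when $r>1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
For $z\in\Z^n$ let $X_z$ be the mean of $Y-\overline Y$ over $tz+(0,t)^n$. Uniformly in $y$,
\[
\rho_R*Y(y)-\overline Y=\sum_{z\in\Z^n}t^n\rho_R(y-tz)X_z+O(1/R).
\]
The sum of the squares of the weights is $O(R^{-n})$. The variables $X_z$ are bounded and centered, and $\Z^n$ splits into finitely many classes on each of which they are independent. By Hoeffding's inequality, the sum exceeds $\eta>0$ in absolute value with probability at most $Ce^{-c\eta^2R^n}$.

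For fixed $\gamma$ and $\eta$, these bounds are summable over $R\in\N$ and $y\in\Z^n$ with $|y|\le2R^\gamma$. The Borel--Cantelli lemma gives the claim for such $R$ and $y$. The general case follows because $\rho_R*Y(y)$ changes by $O(1/R)$ when $R$ and $y$ change by bounded amounts.

In particular, for every fixed $r>0$ we have $\rho_r*(Y(\cdot/\eps))\to\overline Y$ locally uniformly as $\eps\to0$. This identifies the weak* limit of $Y(\cdot/\eps)$.
\end{proof}

\end{document}
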